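\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\WW}{\mathbb W}
\newcommand{\G}{\mathscr G}
\newcommand{\w}{\mathrm w}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\drift}{drift}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Quantum--classical correspondence for trajectories]{Long time quantum--classical correspondence \\ for trajectories of open systems}
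\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $n$ degrees of freedom in an anharmonic potential, whose positions are monitored by a Markovian environment with coupling strength $\gamma$. We show that the whole record left in the environment up to time $t$ is within $\mathcal O(\sqrt{nth\gamma^{-3}})$, in total variation, of the record of a classical Langevin particle. This gives classical trajectories far beyond Ehrenfest time when $\gamma\gg h^{1/3}$, and the exponent $\frac13$ is optimal. We also show that when $\gamma\gg h^{1/4}$ every initial state collapses to a nearly Gaussian wave packet and remains one at all later times. On a lattice, local records are classical for polynomially long times, uniformly in the size of the system.
\end{abstract}

\maketitle

\section{Introduction}

In a Markovian environment, a density operator $A$ on $L^2(\R^n)$ evolves by a master equation $\partial_tA=\mathcal LA$ of the type found by Gorini--Kossakowski--Sudarshan \cite{GKS76} and Lindblad \cite{Lin76}. In the standard model of decoherence, studied by Joos--Zeh \cite{JZ85} and Zurek--Paz \cite{ZP94}, the environment responds only to position:
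\begin{equation}\label{eq:lindblad}
\mathcal LA=-\frac ih[P,A]-\frac{\gamma}{2h}\sum_{j=1}^n[x_j,[x_j,A]],\qquad P=\tfrac12|hD_x|^2+V(t,x).
\end{equation}
When $\gamma=0$, Egorov's theorem relates this evolution to classical mechanics up to the Ehrenfest time $t\sim\log(1/h)$. Hern\'andez--Ranard--Riedel \cite{HRR23a,HRR23b}, Galkowski--Zworski \cite{GZ24} and Li \cite{Li24} proved that nondegenerate decoherence extends the agreement to times which are negative powers of $h$. Smith \cite{Smi26} did the same for the degenerate model \eqref{eq:lindblad}.

These theorems compare two ensembles at a single time. They start from Gaussian mixtures or quantized symbols, and their constants depend on $n$. The phenomenon to be explained is stronger: an individual system, however it was prepared and however large it is, is \emph{seen to move along a classical path}. We prove statements of this kind for \eqref{eq:lindblad}. Theorem~\ref{thm:gauss} concerns the law of the entire observed path, Theorem~\ref{thm:all} arbitrary initial states, and Theorem~\ref{thm:lattice} arbitrarily large systems. Theorem~\ref{thm:sharp} in \S\ref{sec:example} shows that the condition on $\gamma$ in Theorem~\ref{thm:gauss} cannot be improved.

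\subsection{Assumptions and the measurement record}
We assume that $V$ is smooth and real, and that
\begin{equation}\label{eq:V}
|\partial_x^\alpha V(t,x)|\le C_\alpha,\qquad|\alpha|\ge2.
\end{equation}
Only two quantities enter the estimates:
\[
K_2:=\max_j\sum_l\sup|\partial_j\partial_lV|,\qquad K_3:=\max_j\sum_{l,m}\sup|\partial_j\partial_l\partial_mV|.
\]
For local or mean field interactions they are bounded independently of $n$. We take $h>0$ and $0<\gamma\le1$ (see Remark 3 below for $\gamma>1$), and put
\begin{equation}\label{eq:parameters}
\sigma^2:=\frac h{4\gamma},\qquad\eps:=K_3h^{\frac12}\gamma^{-\frac32}.
\end{equation}

The environment in \eqref{eq:lindblad} performs a continuous measurement of $x$, described by the equation of Belavkin \cite{Bel89} and Di\'osi \cite{Dio88}. Let $\WW$ be the law of $\sigma$ times a Brownian motion in $\R^n$. For $Y$ distributed according to $\WW$, solve the It\^o equation
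\begin{equation}\label{eq:sse}
d\phi_t=G\phi_t\,dt+\frac{2\gamma}h\sum_jx_j\phi_t\,dY_j,\qquad G:=-\frac ihP-\frac\gamma{2h}|x|^2.
\end{equation}
If $A(0)=\sum p_k|\phi^k_0\rangle\langle\phi^k_0|$, put $\tilde\rho_t:=\sum p_k|\phi^k_t\rangle\langle\phi^k_t|$. Born's rule gives the law of the \emph{record} $Y|_{[0,t]}$ and the \emph{conditional state}:
\[
d\PP_t:=\tr\tilde\rho_t\,d\WW,\qquad\rho_t:=\tilde\rho_t/\tr\tilde\rho_t.
\]
We write $\E$ for expectation under $\PP$. The solution of the Lindblad equation is the average $A(t)=\E\rho_t$.

The classical counterpart is a Langevin particle, observed with the same accuracy:
\begin{equation}\label{eq:langevin}
dX=\Xi\,dt,\qquad d\Xi=-\nabla V(t,X)\,dt+\sqrt{\gamma h}\,dB,\qquad dY=X\,dt+\sigma\,dW.
\end{equation}
Here $B,W$ are independent Brownian motions. The density $a(t)$ of $(X_t,\Xi_t)$ solves the Fokker--Planck equation
\[
\partial_ta=-\xi\cdot\partial_xa+\nabla V\cdot\partial_\xi a+\tfrac12\gamma h\Delta_\xi a.
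\]
Let $\PP^\cl_t$ be the law of the classical record $Y|_{[0,t]}$, and $\mu_t$ the conditional law of $(X_t,\Xi_t)$ given this record. The norm $\|\cdot\|$ of a signed measure is its total variation.

\subsection{Propagation of Gaussian states}
Let $\bar z=(q,\pi)\in\R^{2n}$, and let $Z=R+iT$ be a complex symmetric matrix with $T>0$. The \emph{Gaussian state} $g$ with these parameters is the orthogonal projection onto
\[
\exp\tfrac ih\big(\pi\cdot(x-q)+\tfrac12(x-q)\cdot Z(x-q)\big).
\]
Its Wigner function $a_g$ is the normal density with mean $\bar z$ and covariance
\begin{equation}\label{eq:cov}
\Sigma=\frac h2\begin{pmatrix}T^{-1}&T^{-1}R\\RT^{-1}&T+RT^{-1}R\end{pmatrix}.
\end{equation}
For $\Lambda\ge2$ let $\G_\Lambda$ be the set of Gaussian states with $\Sigma\le\Lambda\sigma^2$. It contains the standard coherent states, for which $Z=iI$. Unless stated otherwise, positive constants $C,c$ depend only on upper bounds for $K_2$ and $\Lambda$. In particular they do not depend on $n,h,\gamma$ or time.

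\begin{theorem}\label{thm:gauss}
Suppose that \eqref{eq:V} holds, that $A(0)=g\in\G_\Lambda$, and that $a(0)=a_g$. Then for all $t\ge0$,
\begin{equation}\label{eq:main}
\|\PP_t-\PP_t^\cl\|\le C\eps\sqrt{nt}.
\end{equation}
Moreover, there is a Gaussian state $g_t\in\G_{C\Lambda}$, computed from $Y|_{[0,t]}$ by solving ordinary differential equations, such that
\begin{equation}\label{eq:main2}
\E\|\rho_t-g_t\|_{\tr}+\E^\cl\|\mu_t-a_{g_t}\|\le C\eps\sqrt{nt}.
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
1. The record locates the particle to within $\sigma$ in unit time. By \eqref{eq:main}, no statistical test applied to these data can tell the quantum system from the classical one while $nt\ll h^{-1}\gamma^3$. This is a long time when $\gamma\gg h^{1/3}$, that is, when the diffusion constant $\gamma h$ is much larger than $h^{4/3}$. By convexity, \eqref{eq:main} also holds for mixtures of states in $\G_\Lambda$.

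\noindent
2. Averaging over the record gives a mixture $\tilde A(t)$ of Gaussian states, with Wigner function $\tilde a(t)$, such that
\begin{equation}\label{eq:averaged}
\|A(t)-\tilde A(t)\|_{\tr}+\|a(t)-\tilde a(t)\|_{L^1}\le C\eps\sqrt{nt}.
\end{equation}
A comparison of this form, with error $\mathcal O(th^{1/2}\gamma^{-3/2})$, is proved in \cite{HRR23a,HRR23b} for nondegenerate diffusion. For \eqref{eq:lindblad}, \cite{Smi26} gives $\mathcal O(th^{1/2})$ in trace norm at fixed $\gamma$, and treats weak coupling in Hilbert--Schmidt norm. Unlike \cite{Li24,Smi26}, we do not compare $A(t)$ directly with the quantization of $a(t)$. We also do not treat friction or nonlinear jump functions.

\noindent
3. If $\gamma>1$, the substitution $(t,h,V)\mapsto(\gamma^{1/2}t,\gamma^{-1/2}h,\gamma^{-1}V)$ reduces the problem to $\gamma=1$. The error in \eqref{eq:main} becomes $CK_3\gamma^{-1}\sqrt{nht}$, for Gaussian states that belong to $\G_\Lambda$ after rescaling.

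\noindent
4. Bhattacharya--Habib--Jacobs \cite{BHJ00} argued, heuristically and numerically, that continuous measurement produces classical trajectories in nonlinear systems. The closest rigorous results known to us concern repeated discrete measurements. Benoist--Fraas--Fr\"ohlich \cite{BFF22} obtain classical records in the limit $h\to0$ over fixed times, and Borns-Weil--Oltman \cite{BO22} reach the Ehrenfest time for quantum maps.

\subsection{Arbitrary initial states}
Let $\Lambda_0$ be a large constant depending only on $K_2$. Given a state $\rho$, start the quantum system from $\rho$ at time $s$ and consider the law of the increments of $Y$ on $[s,s+t]$. Let $\Delta_{s,t}(\rho)$ be the distance from this law to the set of the corresponding classical laws with initial densities $a_g$, $g\in\G_{\Lambda_0}$. Thus $\Delta_{s,t}(\rho_s)$ measures how far the future of the record, given its past, is from being classical.

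\begin{theorem}\label{thm:all}
Suppose that \eqref{eq:V} holds and let $A(0)$ be any density operator. Then for all $s\ge1$ and $L\ge t>0$,
\begin{align}
\E\inf_{g\in\G_{\Lambda_0}}\|\rho_s-g\|_{\tr}&\le C\sqrt{n/\gamma}\,\big(\eps+e^{-c\gamma s}\big),\label{eq:collapse}\\
\E\Delta_{s,t}(\rho_s)&\le C\sqrt{n/\gamma}\,\big(\eps+e^{-c\gamma s}\big)+C\eps\sqrt{nt},\label{eq:window}\\
\frac1L\int_1^{1+L}\E\Delta_{s,t}(\rho_s)\,ds&\le C\sqrt{n(1+t)}\,\big(\eps+(\gamma L)^{-\frac12}\big).\label{eq:cesaro}
\end{align}
\end{theorem}

\noindent\textbf{Remarks.}
1. The constants do not depend on $A(0)$, and the bounds do not deteriorate as $s\to\infty$. By \eqref{eq:collapse}, the Lindblad evolution of any state is close in trace norm to a mixture of Gaussian states at all times $s\ge C\gamma^{-1}\log(1/h)$, provided that $\gamma\gg h^{1/4}$ and $n,K_3$ are bounded. Convergence to Gaussian states was known for quadratic Hamiltonians, notably the free particle \cite{Kol95,HZ95,BDK10}.

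\noindent
2. A waiting time of order $\gamma^{-1}$ is necessary. The first excited state $A$ of the harmonic oscillator satisfies $\|\mathcal LA\|_{\tr}\le C\gamma$, so it survives that long.

\noindent
3. Estimate \eqref{eq:cesaro} shows that the record is classical in most time windows throughout the range $\gamma\gg h^{1/3}$. We do not know whether collapse at every late time holds for $h^{1/3}\ll\gamma\lesssim h^{1/4}$.

\subsection{Large systems}
By Theorem~\ref{thm:sharp}, the record of the whole system need not be classical once $n\eps^2\gg1$. Local records behave better. Let the coordinates be indexed by a finite set $\Gamma\subset\mathbb Z^d$, with the $\ell^\infty$ distance, and let
\begin{equation}\label{eq:latticeV}
V=\sum_{j\in\Gamma}V_j,\qquad V_j(x)=\int e^{ik\cdot x}\,d\nu_j(k),\qquad\int(1+|k|)^3\,d|\nu_j|\le K.
\end{equation}
Here $V_j$ is real and depends only on those $x_l$ with $|l-j|\le1$, and all moments of $|\nu_j|$ are finite. An example is an array of rotors coupled by $\cos(x_j-x_l)$. For $I\subset\Gamma$ let $\PP_{I,t}$ and $\PP^\cl_{I,t}$ be the laws of $(Y_j)_{j\in I}$ on $[0,t]$.

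\begin{theorem}\label{thm:lattice}
Suppose that \eqref{eq:latticeV} holds and $h\le1$. Let $A(0)=g$ be a standard coherent state and $a(0)=a_g$. Then
\[
\|\PP_{I,t}-\PP^\cl_{I,t}\|\le Ch^{\frac12}\gamma^{-\frac32}\sqrt{|I|\,t}\,\big(t+\log(2/h)\big)^{\frac d2},
\]
where $C$ depends only on $d$ and $K$, and not on $\Gamma$.
\end{theorem}

At fixed $\gamma$ and $I$, this gives classical motion for $t\ll h^{-1/(d+1)}$ in a system of any size.

\subsection{Method}
We first estimate the position from the record, using a high gain observer from control theory \cite{GHO92} (\S\ref{sec:observer}). We then replace $V$ by its second order Taylor polynomial at the estimated position. For this model the quantum and classical records coincide, and both conditional states are given by one Kalman filter, as in \cite{Bel89,DJ99}. Local harmonic approximation by states of limited squeezing is the central idea of \cite{HRR23a,HRR23b}; for linearized filters in classical small noise problems, see \cite{Pic91}.

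On the classical side, Girsanov's theorem bounds the relative entropy caused by the neglected force. Our main tool, Proposition~\ref{prop:quantum}, is a quantum version of that bound. It uses the number operator of the filter as a Lyapunov function. Functionals of this type appear in \cite{HZ95,BIV05} for quadratic Hamiltonians. The new point is that its dissipation both absorbs the nonlinear force and controls the entropy of the record.

\section{Records and conditional states}\label{sec:records}

We write $\xi$ also for the operator $hD_x$, and $o^\w$ for the Weyl quantization of $o$. We set $\langle O\rangle_t:=\tr(O\rho_t)$. For a vector $O$ of operators, $\|O\|_t^2:=\sum_j\langle O_j^*O_j\rangle_t$. We omit $t$ when it is clear. Relative entropy is denoted by $H$, and we use Pinsker's inequality $\|\mu-\nu\|^2\le2H(\mu|\nu)$.

We rely on the following result of Fagnola--Mora \cite[\S2.1]{FM13}. Consider
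\[
d\phi=G\phi\,dt+\sum_jL_j\phi\,dB_j,\qquad G+G^*=-\sum_jL_j^*L_j.
\]
Let $\mathcal C\ge1$ be self-adjoint. Suppose that, locally uniformly in $t$, the operators $G,L_j$ are $\mathcal C$-bounded and
\[
2\Re\langle\mathcal C^2\phi,G\phi\rangle+\sum_j\|\mathcal CL_j\phi\|^2\le\alpha\|\mathcal C\phi\|^2
\]
on a core of $\mathcal C^2$. Then each initial datum in the domain of $\mathcal C$ has a unique solution whose graph norm is locally bounded in mean square, and $\|\phi_t\|^2$ is a martingale.

This applies to \eqref{eq:sse} with $\mathcal C=(1+|x|^2+|hD_x|^2)^N$ for every $N\ge1$. Indeed, the left side is then the quadratic form of $\mathcal L^*(\mathcal C^2)$. By \eqref{eq:V} its symbol lies in $S(\langle x,\xi\rangle^{4N})$, so the bound follows from \cite[Chapter 4]{Zwo12}. Hence solutions with Schwartz data have continuous paths in $\mathscr S$.

Let $\mathcal F_s$ be the $\sigma$-algebra of the record up to time $s$. The solution operator $\Phi_{t,s}$ extends to an isometry on the $\mathcal F_s$-measurable elements of $L^2(\WW;L^2(\R^n))$. Consequently $A(0)\mapsto\tilde\rho_t$ is a linear contraction from the trace class to $L^1(\WW;\text{trace class})$. Given $\mathcal F_s$, the future record is that of the system started from $\rho_s$.

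We call $A(0)$ \emph{regular} if it has finite rank and its range lies in $\mathscr S$. For regular states, $d\tr\tilde\rho=\sigma^{-2}\tr\tilde\rho\,\langle x\rangle\cdot dY$. By Girsanov's theorem,
\begin{equation}\label{eq:innovation}
dY=\langle x\rangle_t\,dt+\sigma\,d\widehat W,
\end{equation}
where $\widehat W$ is a $\PP$-Brownian motion.

We also need Duhamel's formula. Let $f$ be a bounded function of the record up to time $t$. Freeze the record before time $\tau$, and restart the system at time $\tau$ from a state $A$. The expectation of $f$ is then $\tr(O_\tau A)$, where $O_\tau$ is an $\mathcal F_\tau$-measurable operator with $\|O_\tau\|\le\sup|f|$. Let primes refer to the potential $V+U$. By variation of constants, $\partial_\tau(\Phi_{t,\tau}\phi'_\tau)=-\frac ih\Phi_{t,\tau}U\phi'_\tau$. Differentiating $\E_\WW f\|\Phi_{t,\tau}\phi_\tau'\|^2$ in $\tau$ gives
\begin{equation}\label{eq:duhamel}
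\E'f-\E f=\frac ih\int_0^t\E'\langle[U,O_\tau]\rangle'_\tau\,d\tau.
\end{equation}

We write $\drift N=b$ if $N_t-\int_0^tb$ is a local martingale. For a nonnegative process, an upper bound on the drift can be integrated in expectation, by stopping and Fatou's lemma. We do this without further comment. To find the $\PP$-drift of $\langle O\rangle$, one divides the $\WW$-drift of $\tr(O\tilde\rho)$ by $\tr\tilde\rho$.

\begin{lemma}\label{lem:ito}
Let $A(0)$ be regular. Let $\vartheta$ be a finite dimensional process with $d\vartheta=b\,dt+J\,dY$, where $b,J$ are adapted to the record and locally bounded. Let $o(\vartheta,x,\xi)$ be a polynomial in $(x,\xi)$ with coefficients smooth in $\vartheta$. Then
\[
\drift\langle o^\w\rangle=\big\langle(\mathcal A_0o)^\w+\tfrac ih[V,o^\w]\big\rangle,
\]
where
\[
\mathcal A_0:=\xi\cdot\partial_x+\tfrac12\gamma h\Delta_\xi+(b+Jx)\cdot\partial_\vartheta+\tfrac12\sigma^2\tr(JJ^\intercal\partial_\vartheta^2).
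\]
For the classical process, $o(\vartheta,X,\Xi)$ has drift $\mathcal A_0o-\nabla V\cdot\partial_\xi o$.
\end{lemma}

\begin{proof}
For a fixed operator $O$, It\^o's formula and \eqref{eq:sse} give
\[
d\tr(O\tilde\rho)=\tr\big((\mathcal L^*O)\tilde\rho\big)\,dt+\frac1{2\sigma^2}\sum_j\tr\big((x_jO+Ox_j)\tilde\rho\big)\,dY_j.
\]
For $O=o^\w$ we have the exact identities
\[
x_jO+Ox_j=2(x_jo)^\w,\qquad[x_j,O]=ih(\partial_{\xi_j}o)^\w,\qquad\tfrac ih[\tfrac12|\xi|^2,O]=(\xi\cdot\partial_xo)^\w.
\]
Now apply the It\^o product rule to each coefficient of $o$. The covariation of $\vartheta$ with the martingale term above produces $Jx\cdot\partial_\vartheta o$. The classical statement is It\^o's formula for \eqref{eq:langevin}.
\end{proof}

\section{Tracking the position}\label{sec:observer}

Let $\theta_0\ge2$ be a large constant. Let $\theta(t)$ be piecewise $C^1$ and continuous, with $\theta\ge\theta_0$ and $|\dot\theta|\le\theta^2/\theta_0$. The \emph{observer} $\hat z=(\hat x,\hat\xi)$ is defined by
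\begin{equation}\label{eq:observer}
d\hat x=\hat\xi\,dt+2\theta(dY-\hat x\,dt),\qquad d\hat\xi=-\nabla V(t,\hat x)\,dt+2\theta^2(dY-\hat x\,dt).
\end{equation}
Since $\nabla V$ is Lipschitz in $x$, this has a global solution for every continuous path $Y$. We measure its error by
\[
\mathcal E_t:=\sum_j\big\langle(x_j-\hat x_j)^4+(\xi_j-\hat\xi_j)^4\big\rangle_t.
\]
For the classical process, $\langle\cdot\rangle_t$ is replaced by evaluation at $(X_t,\Xi_t)$. We write $|\cdot|_4$ for the $\ell^4$ norm.

\begin{proposition}\label{prop:observer}
There is $\theta_0$, depending only on $K_2$, with the following properties.

\noindent\textup{(i)} Let $\theta\equiv\theta_0$, let $\hat z_0$ be deterministic, and let $g\in\G_\Lambda$ have mean $\bar z$. For the quantum system started from $g$, and for the classical system started from $a_g$,
\[
\E\mathcal E_t\le C\big(n\sigma^4+|\bar z-\hat z_0|_4^4\big),\qquad t\ge0.
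\]

\noindent\textup{(ii)} For every regular $A(0)$ there is a choice of $\theta$, equal to $\theta_0$ for $t\ge1$, such that the observer with $\hat z_0=0$ satisfies $\E\mathcal E_t\le Cn\sigma^4$ for $t\ge1$.
\end{proposition}

No smallness of $h$ is needed here. Part (ii) says that every regular state is localized to the decoherence length $\sigma$ within unit time.

\begin{proof}
1. Introduce the symbols and operators
\[
u:=x-\hat x,\qquad w:=\theta^{-1}(\xi-\hat\xi)-u,\qquad e_j:=u_j^2+w_j^2,\qquad E_j:=e_j^\w.
\]
As operators, $[u_j,w_j]=ih/\theta$. So $E_j$ is a harmonic oscillator, with
\[
E_j\ge h/\theta,\qquad(e_j^2)^\w=E_j^2+h^2/\theta^2.
\]
Rescaling and using ladder operators, we have $\|M\psi\|\le C\|E_j\psi\|$, with a universal constant, for every product $M$ of two factors $u_j$ or $w_j$. Hence for fixed homogeneous polynomials $p_2,p_4$ in $(u_j,w_j)$, of degrees $2$ and $4$,
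\begin{equation}\label{eq:poly}
|\langle p_2^\w\rangle|\le C\|E_j\|,\qquad|\langle p_4^\w\rangle|\le C\|E_j\|^2.
\end{equation}
Also, for all $j,l$,
\begin{equation}\label{eq:mixed}
\|u_lw_j\|\le C(\|E_l\|+\|E_j\|).
\end{equation}
For $l\ne j$ this holds because the factors commute, so that $\|u_lw_j\|^2\le\|u_l^2\|\,\|w_j^2\|$.

\noindent
2. Put $\widetilde V:=V-\nabla V(t,\hat x)\cdot x$ and $F:=\nabla\widetilde V$. For the classical process,
\begin{equation}\label{eq:uw}
\begin{aligned}
du&=\theta(w-u)\,dt-2\theta\sigma\,dW,\\
dw&=-(\theta+\dot\theta/\theta)(u+w)\,dt-\theta^{-1}F\,dt+\theta^{-1}\sqrt{\gamma h}\,dB.
\end{aligned}
\end{equation}
Lemma~\ref{lem:ito} says that the quantum drift is given by the same generator, except that the term containing $F$ becomes a commutator with $\widetilde V$. Therefore
\begin{equation}\label{eq:ej}
\drift\langle(e_j^2)^\w\rangle=\Big\langle\Big(-4\theta e_j^2+\frac{\dot\theta}\theta p_4+\theta^2\sigma^2p_2+\frac{\gamma h}{\theta^2}p_2'\Big)^\w\Big\rangle+\Big\langle\frac ih[\widetilde V,E_j^2]\Big\rangle,
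\end{equation}
where $p_2,p_2',p_4$ are fixed polynomials as in \eqref{eq:poly}.

To estimate the commutator, note that
\[
\tfrac ih[\widetilde V,E_j]=-\theta^{-1}(F_jw_j+w_jF_j)=-\theta^{-1}\big(2F_jw_j-ih\theta^{-1}\partial_j^2V\big).
\]
Let $K_{jl}:=\sup|\partial_j\partial_lV|$. The function $F_j$ satisfies $|F_j|\le\sum_lK_{jl}|u_l|$, and so $\|F_jw_j\|\le\sum_lK_{jl}\|u_lw_j\|$. By \eqref{eq:mixed} and the symmetry of $K_{jl}$,
\[
\sum_j\big|\langle\tfrac ih[\widetilde V,E_j^2]\rangle\big|\le\frac C\theta\sum_{j,l}K_{jl}\|E_j\|\big(\|E_j\|+\|E_l\|\big)\le\frac{CK_2}\theta\sum_j\|E_j\|^2.
\]
The constants so far are universal. Let $N:=\sum_j\langle(e_j^2)^\w\rangle$. We use $\gamma h\le4\sigma^2$ and
\[
C\theta^2\sigma^2\|E_j\|\le\theta\|E_j\|^2+C'\theta^3\sigma^4.
\]
For $\theta_0$ large in terms of $K_2$, \eqref{eq:poly} and \eqref{eq:ej} then give
\[
\drift N\le-2\theta N+Cn\theta^3\sigma^4.
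\]
The classical proof is the same, with commuting variables. In both cases
\begin{equation}\label{eq:N}
\E N_t\le e^{-2\int_0^t\theta}\,\E N_0+Cn\sigma^4\int_0^te^{-2\int_s^t\theta}\theta(s)^3\,ds.
\end{equation}
By \eqref{eq:poly}, $\mathcal E_t\le CN_t$ whenever $\theta(t)=\theta_0$.

\noindent
3. In case (i), $\E N_0=\sum_j\int e_j^2a_g\le C(n\sigma^4+|\bar z-\hat z_0|_4^4)$, and we are done.

In case (ii) take $\theta(t)=\theta_0\max(1,(t+\delta)^{-1})$ with $0<\delta<1$. For $s\le1-\delta$ and $t\ge1$ we have $e^{-2\int_s^t\theta}\le(s+\delta)^{2\theta_0}$. As $2\theta_0\ge3$, the integral in \eqref{eq:N} is bounded by a constant. The first term is at most $\delta^{2\theta_0}N_0$, and $N_0$ is bounded uniformly in $\delta$. It remains to choose $\delta$ small, depending on $A(0)$.
\end{proof}

\section{Entropy estimates}\label{sec:entropy}

In this section $\theta=\theta_0$. Let $V_t^{(2)}$ be the second order Taylor polynomial of $V(t,\cdot)$ at $\hat x_t$, and put
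\[
S_t:=\nabla^2V(t,\hat x_t),\qquad r_t(x):=\nabla V(t,x)-\nabla V_t^{(2)}(x).
\]
Then $\|S_t\|\le K_2$. With $K_{jlm}:=\sup|\partial_j\partial_l\partial_mV|$ and $u=x-\hat x$, Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:r}
|r_t(x)|^2\le K_3\sum_{j,l,m}K_{jlm}u_l^2u_m^2\le K_3^2|x-\hat x_t|_4^4.
\end{equation}
Note also that $K_3^2\sigma^4/(\gamma h)=\eps^2/16$.

\subsection{The Gaussian filter}
The parameters of a Gaussian state are determined by $Z$ and $\beta:=\pi-Zq\in\mathbb C^n$. Given $g_0\in\G_\Lambda$, define $g_t$ by
\begin{equation}\label{eq:filter}
\dot Z=-Z^2-S+2i\gamma,\qquad d\beta=-\big(Z\beta+\nabla V_t^{(2)}(0)\big)\,dt-2i\gamma\,dY.
\end{equation}

\begin{lemma}\label{lem:filter}
For every continuous $Y$, the state $g_t$ is defined for all $t\ge0$ and belongs to $\G_{C\Lambda}$. Put $\Pi:=(I\ \ 0)$ and $M:=\left(\begin{smallmatrix}0&I\\-S&0\end{smallmatrix}\right)$. The mean and covariance of $g_t$ solve the Kalman--Bucy equations
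\begin{align}
d\bar z&=\big(\pi,-\nabla V_t^{(2)}(q)\big)\,dt+\sigma^{-2}\Sigma\Pi^\intercal(dY-q\,dt),\label{eq:KB1}\\
\dot\Sigma&=M\Sigma+\Sigma M^\intercal+\gamma h\diag(0,I)-\sigma^{-2}\Sigma\Pi^\intercal\Pi\Sigma.\label{eq:KB2}
\end{align}
\end{lemma}

\begin{proof}
Solve the linear system $\dot\Theta_1=\Theta_2$, $\dot\Theta_2=(2i\gamma-S)\Theta_1$ with initial data $(I,Z_0)$. Then $\partial_t\Im(\Theta_1^*\Theta_2)=2\gamma\Theta_1^*\Theta_1\ge0$. Hence $\Theta_1$ is invertible, and $Z=\Theta_2\Theta_1^{-1}$ solves \eqref{eq:filter} with $\Im Z>0$. It is symmetric by uniqueness.

The real and imaginary parts satisfy $\dot R=T^2-R^2-S$ and $\dot T=2\gamma-RT-TR$. It follows that
\begin{align}
\partial_t(T^{-1})&=T^{-1}R+RT^{-1}-2\gamma T^{-2},\label{eq:Tinv}\\
\partial_t(RT^{-1})&=T+RT^{-1}R-ST^{-1}-2\gamma RT^{-2},\nonumber\\
\partial_t(T+RT^{-1}R)&=2\gamma-ST^{-1}R-RT^{-1}S-2\gamma RT^{-2}R.\nonumber
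\end{align}
By \eqref{eq:cov}, these are the blocks of \eqref{eq:KB2}. The gain $\sigma^{-2}\Sigma\Pi^\intercal$ has blocks $2\gamma T^{-1}$ and $2\gamma RT^{-1}$. Substituting \eqref{eq:KB1} into $d(\pi-Zq)$ then gives the equation for $\beta$, which proves \eqref{eq:KB1}.

To bound $\Sigma$, let $J$ be the $2n\times n$ matrix with blocks $2\theta_0I$ and $2\theta_0^2I$. Completing the square in \eqref{eq:KB2},
\[
\dot\Sigma\le(M-J\Pi)\Sigma+\Sigma(M-J\Pi)^\intercal+\gamma h\diag(0,I)+\sigma^2JJ^\intercal.
\]
In the coordinates $u=x$, $w=\xi/\theta_0-x$, the flow of $M-J\Pi$ is
\[
\dot u=\theta_0(w-u),\qquad\dot w=-\theta_0(u+w)-\theta_0^{-1}Su.
\]
We may assume $\theta_0^2\ge K_2$, so this flow contracts $|u|^2+|w|^2$ at rate at least $\theta_0$. Duhamel's formula and $\gamma h\le4\sigma^2$ give $\Sigma_t\le C\Lambda\sigma^2$.
\end{proof}

\subsection{Classical estimate}
Start $(X,\Xi)$ with density $a_{g_0}$ and the observer at a deterministic point $\hat z_0$. Let $\QQ^\cl$ be the law of $(X,\Xi,Y)$ under \eqref{eq:langevin}. Let $\QQ^\lin$ be its law when $\nabla V(t,X)$ is replaced by $\nabla V_t^{(2)}(X)$, with $\hat x$ computed from $Y$ by \eqref{eq:observer}. After adjoining $\hat z$ to the state, both are stochastic differential equations with locally Lipschitz coefficients of linear growth. Let $\PP^\lin$ be the $Y$-marginal of $\QQ^\lin$.

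Under $\QQ^\lin$, the drift is affine in $(X,\Xi)$, with coefficients that depend only on the past of $Y$. The linear part is bounded, and the other coefficients have finite moments of all orders. For such a system with Gaussian initial data, the conditional law of the state given the record is Gaussian, and its parameters solve the Kalman--Bucy equations \cite[Theorems 12.6 and 12.7]{LS01}. By Lemma~\ref{lem:filter},
\begin{equation}\label{eq:condgauss}
\text{under $\QQ^\lin$, the law of $(X_t,\Xi_t)$ given $\mathcal F_t$ has density $a_{g_t}$.}
\end{equation}
In particular $Y-\int q\,dt$ is $\sigma$ times a $\PP^\lin$-Brownian motion. Since $q$ is continuous for every path $Y$, \cite[Theorem 7.7]{LS01} gives
\begin{equation}\label{eq:densitylin}
\frac{d\PP_t^\lin}{d\WW}=\exp\Big(\frac1{\sigma^2}\int_0^tq\cdot dY-\frac1{2\sigma^2}\int_0^t|q|^2\,ds\Big).
\end{equation}

The two systems differ by the force $r_t(X)$, which acts in the direction of the noise $B$. Girsanov's theorem, \eqref{eq:r} and Proposition~\ref{prop:observer}(i) give
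\begin{equation}\label{eq:classical}
H(\QQ_t^\cl|\QQ_t^\lin)=\frac1{2\gamma h}\int_0^t\E^\cl|r_s(X_s)|^2\,ds\le C\eps^2t\big(n+\sigma^{-4}|\bar z_0-\hat z_0|_4^4\big).
\end{equation}

\subsection{Quantum estimate}
Let $A(0)$ be regular, and feed the quantum record into the observer and the filter. Define vectors of operators and a number operator by
\[
\ba:=\xi-Zx-\beta,\qquad\bb:=T^{-1}\ba,\qquad\bc:=\bar Z\bb,\qquad\mathcal N:=\frac1{2h}\ba^*T^{-1}\ba.
\]
The $\ba_j$ commute, annihilate $g_t$, and satisfy $[\ba_j,\ba_l^*]=2hT_{jl}$. Thus $\mathcal N$ has spectrum $\{0,1,2,\dots\}$ and $\mathcal N\ge1-g_t$. Therefore
\begin{equation}\label{eq:fidelity}
\|\rho_t-g_t\|_{\tr}\le2\big(1-\tr(g_t\rho_t)\big)^{\frac12}\le2\langle\mathcal N\rangle_t^{\frac12}.
\end{equation}
Writing $\ba=(\xi-\pi)-Z(x-q)$, we find $\Im\langle\bb\rangle=q-\langle x\rangle$ and $\Im\langle\bc\rangle=\pi-\langle\xi\rangle$. Hence
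\begin{equation}\label{eq:means}
|\langle x\rangle-q|\le\|\bb\|,\qquad|\langle\xi\rangle-\pi|\le\|\bc\|.
\end{equation}

\begin{lemma}\label{lem:a}
Let $\Omega_t$ be a Hermitian matrix, adapted to the record and $C^1$ in $t$. Then
\[
\drift\langle\ba^*\Omega\ba\rangle=\big\langle\ba^*(\dot\Omega-Z^*\Omega-\Omega Z)\ba\big\rangle-2\Re\langle\ba^*\Omega r\rangle.
\]
\end{lemma}

\begin{proof}
By linearity it suffices to treat one solution $\phi$ of \eqref{eq:sse}. We have
\[
[\ba,G]=-\nabla V-Z\xi+i\gamma x,\qquad[\ba_j,\tfrac{2\gamma}hx_l]=-2i\gamma\delta_{jl},
\]
and by \eqref{eq:filter},
\[
d\ba=\big((Z^2+S-2i\gamma)x+Z\beta+\nabla V_t^{(2)}(0)\big)\,dt+2i\gamma\,dY.
\]
We now compute $d(\ba\phi)$. The term $2i\gamma\phi\,dY$ cancels the second commutator. The It\^o correction is $2i\gamma\cdot\frac{2\gamma}h\sigma^2x\phi\,dt=i\gamma x\phi\,dt$. Since $Sx+\nabla V_t^{(2)}(0)=\nabla V_t^{(2)}(x)$, we obtain
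\begin{equation}\label{eq:aphi}
d(\ba\phi)=G\ba\phi\,dt+\frac{2\gamma}h\sum_lx_l\ba\phi\,dY_l-(Z\ba\phi+r\phi)\,dt.
\end{equation}
The first two terms are those of \eqref{eq:sse}, applied to each component. They contribute nothing to the $\WW$-drift of $\langle\ba\phi,\Omega\ba\phi\rangle$, because $G+G^*+\frac\gamma h|x|^2=0$. The last term and $\dot\Omega$ give the stated formula.
\end{proof}

In other words, the drift of a Hermitian form in $\ba$ may be computed as if $\dot\ba=-Z\ba-r$. An inequality between Hermitian forms in $(\ba,r)\in\mathbb C^{2n}$ passes to expectation values: apply it at each $x$ to the vector valued functions $\ba\phi$ and $r\phi$.

\begin{proposition}\label{prop:quantum}
We have
\begin{equation}\label{eq:driftN}
\drift\langle\mathcal N\rangle\le-\frac\gamma{2h}\|\bb\|^2+\frac1{2\gamma h}\|r\|^2
\end{equation}
and
\begin{equation}\label{eq:entropyb}
H(\PP_t|\PP_t^\lin)\le\frac{2\gamma}h\int_0^t\E\|\bb\|_s^2\,ds.
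\end{equation}
Consequently,
\begin{equation}\label{eq:girsanov}
\E\langle\mathcal N\rangle_t+\frac14H(\PP_t|\PP_t^\lin)\le\langle\mathcal N\rangle_0+\frac1{2\gamma h}\int_0^t\E\|r\|_s^2\,ds.
\end{equation}
\end{proposition}

The last term has the same form, and the same constant, as the classical entropy in \eqref{eq:classical}.

\begin{proof}
Take $\Omega=T^{-1}$ in Lemma~\ref{lem:a}. We have $Z^*T^{-1}+T^{-1}Z=RT^{-1}+T^{-1}R$, so by \eqref{eq:Tinv},
\[
2h\drift\langle\mathcal N\rangle=-2\gamma\|\bb\|^2-2\Re\langle\bb^*r\rangle\le-\gamma\|\bb\|^2+\gamma^{-1}\|r\|^2.
\]
This is \eqref{eq:driftN}. Next, \eqref{eq:innovation} and \eqref{eq:densitylin} show that, $\PP$-almost surely,
\[
\log\frac{d\PP_t}{d\PP_t^\lin}=\frac1\sigma\int_0^t(\langle x\rangle-q)\cdot d\widehat W+\frac1{2\sigma^2}\int_0^t|\langle x\rangle-q|^2\,ds.
\]
If the right side of \eqref{eq:entropyb} is finite, the stochastic integral has mean zero by \eqref{eq:means}. Then \eqref{eq:entropyb} follows from \eqref{eq:means} and $(2\sigma^2)^{-1}=2\gamma/h$. Integrating \eqref{eq:driftN} gives \eqref{eq:girsanov}.
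\end{proof}

\subsection{Relaxation}
The dissipation in \eqref{eq:driftN} involves only $\bb$, because only position is measured. To gain control of $\bc$ we add a cross term, as in the theory of hypocoercivity \cite{Vil09}. Put
\[
\mathcal D:=\frac\gamma h(\bb^*\bb+\bc^*\bc).
\]

\begin{proposition}\label{prop:relax}
Suppose that $\E\mathcal E_s\le C_0n\sigma^4$ for all $s\ge0$. Then, with constants that also depend on $C_0$,
\begin{align}
\E\langle\mathcal N\rangle_t&\le Ce^{-c\gamma t}\,\E\langle\mathcal N\rangle_0+Cn\eps^2/\gamma,\label{eq:relax1}\\
\int_0^t\E\langle\mathcal D\rangle_s\,ds&\le C\,\E\langle\mathcal N\rangle_0+Cn\eps^2t.\label{eq:relax2}
\end{align}
\end{proposition}

\begin{proof}
We treat $\ba,\bb,\bc,r$ as vectors in $\mathbb C^n$, as explained after Lemma~\ref{lem:a}. By Lemma~\ref{lem:filter} and \eqref{eq:cov}, the matrices
\[
T^{-1},\qquad RT^{-1},\qquad\bar ZT^{-1}=RT^{-1}-i,\qquad\bar ZT^{-1}Z=T+RT^{-1}R
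\]
have norm at most $C/\gamma$. Since $2h\mathcal N=\bb^*T\bb$, the first and last of these bounds give $\mathcal D\le C\mathcal N$. Conversely, $\Im\bb^*\bc=-\bb^*T\bb$ gives $\mathcal D\ge4\gamma\mathcal N$.

The equation $\dot\ba=-Z\ba-r$, together with \eqref{eq:filter} and \eqref{eq:Tinv}, implies
\[
\dot\bb=\bc-2\gamma T^{-1}\bb-T^{-1}r,\qquad\dot\bc=-S\bb-2\gamma RT^{-1}\bb-\bar ZT^{-1}r.
\]
Therefore
\begin{align*}
\partial_t\Re\bb^*\bc&\ge|\bc|^2-C|\bb|(|\bb|+|\bc|)-C\gamma^{-1}|r|(|\bb|+|\bc|)\\
&\ge\tfrac12|\bc|^2-C|\bb|^2-C\gamma^{-2}|r|^2.
\end{align*}
Put $\mathcal M:=\mathcal N-\frac{\eta\gamma}{2h}\Re\bb^*\bc$, where $\eta>0$ is a small constant. The added term is bounded by $\frac\eta4\mathcal D$, so $\frac12\mathcal N\le\mathcal M\le\frac32\mathcal N$. Combining the last display with \eqref{eq:driftN}, we get for small $\eta$
\[
\drift\langle\mathcal M\rangle\le-\frac\eta4\langle\mathcal D\rangle+\frac1{\gamma h}\|r\|^2.
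\]
By \eqref{eq:r}, the last term has expectation at most $Cn\eps^2$. Integration gives \eqref{eq:relax2}. Using $\mathcal D\ge4\gamma\mathcal N\ge2\gamma\mathcal M$ before integrating gives \eqref{eq:relax1}.
\end{proof}

\section{Classical--quantum correspondence}

\subsection{Gaussian states}
\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Start the filter at $g_0=g$, and the observer at the mean of $g$ with $\theta\equiv\theta_0$. Then $\langle\mathcal N\rangle_0=0$. Proposition~\ref{prop:observer}(i) and the estimates \eqref{eq:r}, \eqref{eq:classical}, \eqref{eq:girsanov} give
\begin{equation}\label{eq:three}
\E\langle\mathcal N\rangle_t+H(\PP_t|\PP_t^\lin)+H(\QQ_t^\cl|\QQ_t^\lin)\le Cn\eps^2t.
\end{equation}
By Pinsker's inequality, both $\PP_t$ and $\PP_t^\cl$ are within $C\eps\sqrt{nt}$ of $\PP_t^\lin$. This proves \eqref{eq:main}.

The quantum part of \eqref{eq:main2} follows from \eqref{eq:fidelity}. For the classical part, \eqref{eq:condgauss} and the chain rule for relative entropy give
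\[
\E^\cl H(\mu_t|a_{g_t})\le H(\QQ_t^\cl|\QQ_t^\lin),
\]
and we apply Pinsker's inequality again.
\end{proof}

To obtain \eqref{eq:averaged}, put $\tilde A(t):=\E^\lin g_t$. Then
\[
\|A(t)-\tilde A(t)\|_{\tr}\le\E\|\rho_t-g_t\|_{\tr}+\|\PP_t-\PP_t^\lin\|.
\]
By \eqref{eq:condgauss}, $\tilde a(t)$ is the $\QQ^\lin$-density of $(X_t,\Xi_t)$, so $\|a(t)-\tilde a(t)\|_{L^1}\le\|\QQ_t^\cl-\QQ_t^\lin\|$. Both bounds are controlled by \eqref{eq:three}.

\subsection{Arbitrary states}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
1. The functions $\inf_g\|\rho-g\|_{\tr}$ and $\Delta_{s,t}(\rho)$ are $1$-Lipschitz in $\rho$, with values in $[0,2]$. For any such function $f$, the map $\tilde\rho\mapsto\tr\tilde\rho\,f(\tilde\rho/\tr\tilde\rho)$ is $4$-Lipschitz on positive operators. Hence $\E f(\rho_s)$ is continuous in $A(0)$, uniformly in $s$. We may therefore assume that $A(0)$ is regular.

\noindent
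2. Use the observer of Proposition~\ref{prop:observer}(ii). Start the filter at time $1$ from the standard coherent state centered at $\hat z_1$. By Lemma~\ref{lem:filter}, $g_s\in\G_{\Lambda_0}$ for all $s\ge1$; this fixes $\Lambda_0$. At time $1$ we have $2h\mathcal N\le|x-\hat x|^2+|\xi-\hat\xi|^2$. Thus
\[
\E\langle\mathcal N\rangle_1\le Ch^{-1}(n\,\E\mathcal E_1)^{\frac12}\le Cn/\gamma.
\]
Now apply Proposition~\ref{prop:relax} with initial time $1$. Estimates \eqref{eq:relax1} and \eqref{eq:fidelity} give \eqref{eq:collapse}. Theorem~\ref{thm:gauss}, with initial time $s$, gives
\[
\Delta_{s,t}(\rho_s)\le\|\rho_s-g_s\|_{\tr}+C\eps\sqrt{nt},
\]
and \eqref{eq:window} follows.

\noindent
3. Put $\delta_s:=\E\langle\mathcal D\rangle_s$. By \eqref{eq:relax2},
\begin{equation}\label{eq:delta}
\int_1^{1+2L}\delta_s\,ds\le Cn(\gamma^{-1}+\eps^2L).
\end{equation}
Condition on $\mathcal F_s$, and consider three records on $[s,s+t]$. The first is the quantum record. The second is that of the linearized system started from $a_{g_s}$, with the observer at $\hat z_s$. The third is that of the classical system started from $a_{g_s}$.

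By \eqref{eq:entropyb}, the entropy of the first relative to the second has expectation at most $2\int_s^{s+t}\delta_\tau\,d\tau$. By \eqref{eq:classical}, the entropy of the third relative to the second is at most
\[
C\eps^2t\big(n+\sigma^{-4}|\bar z_s-\hat z_s|_4^4\big).
\]
On the event $\langle\mathcal D\rangle_s\le1$, \eqref{eq:means} shows that $\bar z_s$ is within Euclidean distance $2\sigma$ of $(\langle x\rangle_s,\langle\xi\rangle_s)$. On this event, therefore, $|\bar z_s-\hat z_s|_4^4\le C(\sigma^4+\mathcal E_s)$. The complementary event has probability at most $\min(1,\delta_s)\le\delta_s^{1/2}$. Pinsker's inequality now gives
\[
\E\Delta_{s,t}(\rho_s)\le C\Big(\delta_s+\int_s^{s+t}\delta_\tau\,d\tau\Big)^{\frac12}+C\eps\sqrt{nt}.
\]
Average over $s\in[1,1+L]$ and use Jensen's inequality and \eqref{eq:delta}. This gives \eqref{eq:cesaro}.
\end{proof}

\subsection{Local records}
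We need a Lieb--Robinson bound for the record, with a velocity independent of $h$. The use of the Fourier representation \eqref{eq:latticeV} follows Nachtergaele--Raz--Schlein--Sims \cite{NRSS09}. In this subsection constants depend on $d$ and $K$.

Fix $I$ and $t$. Let $\mathscr O_s$ be the set of operators that represent, as in \S\ref{sec:records}, expectations of real functions $|f|\le1$ of the increments of $(Y_j)_{j\in I}$ on $[s,t]$. Define the nonincreasing functions
\[
L_j(s):=\sup\Big\{|v|^{-1}\big\|e^{-ivx_j/h}Oe^{ivx_j/h}-O\big\|:\ v\ne0,\ O\in\mathscr O_\tau,\ s\le\tau\le t\Big\}.
\]
For $O\in\mathscr O_\tau$ we have $\|[e^{ik\cdot x},O]\|\le h\sum_l|k_l|L_l(\tau)$. Suppose that $V$ is changed by a real potential $U=\int e^{ik\cdot x}\,d\nu_\tau(k)$. By \eqref{eq:duhamel}, the law of $(Y_j)_{j\in I}$ on $[s,t]$ then changes by at most
\begin{equation}\label{eq:perturb}
\int_s^t\int\sum_l|k_l|L_l(\tau)\,d|\nu_\tau|(k)\,d\tau.
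\end{equation}

\begin{lemma}\label{lem:LR}
We have $\sum_je^{\dist(j,I)}L_j(0)\le|I|\sigma^{-1}e^{Ct}$.
\end{lemma}

\begin{proof}
Let $\phi$ solve \eqref{eq:sse} with $\phi_s=e^{ivx_j/h}\psi$, where $\psi\in\mathscr S$ is a unit vector. Let $\alpha_\tau$ be the vector whose $j$-th component is $(\tau-s)v$ and whose other components vanish. Write
\[
\phi_\tau(x)=e^{\frac ih(vx_j-\frac12v^2(\tau-s))}\phi_\tau^{1}(x-\alpha_\tau).
\]
Then $\phi^1_s=\psi$, and $\phi^1$ solves \eqref{eq:sse} with $x$ replaced by $x+\alpha_\tau$, both in $V$ and in the measurement terms. It produces the same record as $\phi$. Let $\phi^2$, with $\phi_s^2=\psi$, solve the equation in which only $V$ is shifted.

We first compare $\phi^1$ and $\phi^2$. By It\^o's formula and uniqueness,
\[
\phi_t^1(Y)=\exp\Big(\frac1{2\sigma^2}\int_s^t\alpha\cdot dY-\frac1{4\sigma^2}\int_s^t|\alpha|^2\Big)\,\phi_t^2\Big(Y-\int_s^\cdot\alpha\Big).
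\]
By the Cameron--Martin theorem, the two records differ in law by a translation of $Y_j$ alone. If $j\notin I$, the laws of $(Y_l)_{l\in I}$ are therefore equal. For $j\in I$, It\^o's formula gives
\[
\partial_\tau\E_\WW\langle\phi^1,\phi^2\rangle=-\frac{|\alpha_\tau|^2}{8\sigma^2}\,\E_\WW\langle\phi^1,\phi^2\rangle.
\]
Hence $\E_\WW\|\phi_t^1-\phi_t^2\|^2\le(4\sigma^2)^{-1}\int_s^t|\alpha|^2$, and the two laws differ by at most $\sigma^{-1}t^{3/2}|v|$.

Next we compare $\phi^2$ with the unshifted evolution of $\psi$. The perturbation is $U=V(x+\alpha_\tau)-V(x)$. Since $\sup|U|\le C|\alpha_\tau|$, formula \eqref{eq:duhamel} shows that all the $L_j$ are finite. At most $3^d$ of the terms in \eqref{eq:latticeV} depend on $x_j$, and the shift multiplies their measures by $e^{ik_j(\tau-s)v}-1$. So \eqref{eq:perturb} gives
\[
L_j(s)\le\mathbf 1_I(j)\,\sigma^{-1}t^{\frac32}+C\int_s^t(\tau-s)\sum_{|l-j|\le2}L_l(\tau)\,d\tau.
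\]
The weighted sum $\ell(s):=\sum_je^{\dist(j,I)}L_j(s)$ thus satisfies
\[
\ell(s)\le|I|\sigma^{-1}t^{\frac32}+C\int_s^t(\tau-s)\ell(\tau)\,d\tau.
\]
Iterating gives $\ell(0)\le|I|\sigma^{-1}t^{3/2}\cosh(\sqrt Ct)$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
For an integer $N\ge1$ let $I_N:=\{j\in\Gamma:\dist(j,I)\le N\}$. Form $V'$ by deleting from $V$ all terms that involve variables both inside and outside $I_N$. The variables in the deleted terms are at distance at least $N-1$ from $I$. By \eqref{eq:perturb} and Lemma~\ref{lem:LR}, passing to $V'$ changes $\PP_{I,t}$ by at most $Ct|I|\sigma^{-1}e^{Ct-N}$.

On the classical side, let $X,X'$ solve \eqref{eq:langevin} for $V,V'$, with the same initial data and noise. The differences $y_j:=|X_j-X_j'|$ satisfy
\[
y_j(\tau)\le C\int_0^\tau(\tau-s)\Big(\sum_{|l-j|\le2}y_l(s)+\mathbf 1_{\dist(j,I)\ge N-1}\Big)\,ds.
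\]
Iterating this for $\max_je^{-\dist(j,I)}y_j$ gives $y_j\le Ce^{Ct-N}$ for $j\in I$. Given the paths, the two records are translates of the same Gaussian measure. So $\PP^\cl_{I,t}$ changes by at most $C\sigma^{-1}\sqrt{t|I|}\,e^{Ct-N}$.

For $V'$, the sites in $I_N$ form an independent system with at most $(2N+1)^d|I|$ degrees of freedom. It has $K_2,K_3\le C$ and starts from a coherent state. Theorem~\ref{thm:gauss} and $\sigma^{-1}\le2h^{-1/2}$ give
\[
\|\PP_{I,t}-\PP^\cl_{I,t}\|\le Ch^{\frac12}\gamma^{-\frac32}\sqrt{t|I|}\,N^{\frac d2}+Ch^{-\frac12}\big(t|I|+\sqrt{t|I|}\big)e^{Ct-N}.
\]
We may assume $t|I|\le h^{-1}$, since otherwise the theorem is trivial. The choice $N=\lceil Ct+2\log(2/h)\rceil$ completes the proof.
\end{proof}

\subsection{An example}\label{sec:example}
Hern\'andez--Ranard--Riedel \cite{HRR25} showed that, for isotropic diffusion, the correspondence of ensembles can fail below the diffusion strength $h^{4/3}$. They apply a cubic force to a squeezed state, and then magnify the effect by an instability. We adapt this mechanism to the record of \eqref{eq:lindblad}.

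\begin{theorem}\label{thm:sharp}
There is a universal $c>0$ with the following property. Let $0<h\le\gamma\le1$ and $0<\kappa\le1$ satisfy $\eps=\kappa h^{1/2}\gamma^{-3/2}\le c$. Then for every $n$ there are $g\in\G_4$ and a potential with $K_2\le2$ and $K_3=\kappa$ such that, at time $t_*=2+\log(1/\gamma)$,
\[
\|\PP_{t_*}-\PP_{t_*}^\cl\|\ge2\big(1-e^{-cn\eps^2}\big).
\]
\end{theorem}

Taking $n=1$ and $\eps=c$ gives a discrepancy independent of $h$ whenever $h\le\gamma\lesssim h^{1/3}$. More generally, the condition $n\eps^2\ll1$ in Theorem~\ref{thm:gauss} cannot be relaxed. We make no claim about the optimality of the factor $\sqrt t$.

\begin{proof}
1. It suffices to prove the lower bound $c\eps$ for $n=1$. Indeed, the Hellinger affinity of the two laws is then at most $e^{-c'\eps^2}$, and affinity is multiplicative over $n$ independent copies.

Fix $\chi\in C_c^\infty((0,1);[0,1])$ with $\max\chi=1$, and put
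\[
V=\tfrac12S(t)x^2+\kappa\chi(t)U(x),\qquad S(t)=\frac2{\cosh^2t}-1,\qquad U(x)=\sin x-x.
\]
Let $g$ be centered at $0$, with $\Sigma=\diag(\sigma^2,\gamma h)$. The function $1/\cosh t$ solves $\ddot y+Sy=0$. Let $\lambda$ be $(\gamma h)^{-1/2}/\cosh t$ multiplied by a cutoff which equals $1$ on $[0,t_*-1]$, vanishes near $t_*$, and has two bounded derivatives. Then $f:=\ddot\lambda+S\lambda$ is supported in $[t_*-1,t_*]$, and $|f|\le C/\sigma$. On $[0,1]$,
\begin{equation}\label{eq:sizes}
|\dot\lambda|\le\lambda,\qquad h\lambda\le2\sigma\le1,\qquad\sigma\lambda\ge c,\qquad\kappa h^2\lambda^3\asymp\kappa\lambda\sigma^2\asymp\kappa\sigma^3/h\asymp\eps.
\end{equation}
Our test function is $\mathcal T:=\exp(i\int f\,dY)$.

\noindent
2. First let $\kappa=0$. For the classical system and $\tau\le1$, integration by parts gives
\[
\int f\,dY=\lambda(\tau)\Xi_\tau-\dot\lambda(\tau)X_\tau+\sqrt{\gamma h}\int_\tau^{t_*}\lambda\,dB+\sigma\int f\,dW.
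\]
So the expectation of $\mathcal T$ given $(X_\tau,\Xi_\tau)=(x,\xi)$ is
\[
o_\tau(x,\xi)=c_\tau e^{i(\lambda\xi-\dot\lambda x)},\qquad c\le c_\tau\le1.
\]
Since $K_3=0$, Theorem~\ref{thm:gauss} and \eqref{eq:averaged} are exact. The operator $O_\tau$ of \S\ref{sec:records} therefore has the same expectation as $o_\tau^\w$ in every coherent state, so $O_\tau=o_\tau^\w$. Moreover, the Wigner function of $A(\tau)$ is the classical density.

\noindent
3. Let $\E_\kappa$ and $\E^\cl_\kappa$ refer to coupling $\kappa$. Since $\E_0\mathcal T=\E^\cl_0\mathcal T$, formula \eqref{eq:duhamel} and It\^o's formula give
\begin{equation}\label{eq:difference}
\E_\kappa\mathcal T-\E_\kappa^\cl\mathcal T=\kappa\int_0^1\chi\Big(\E_\kappa\big\langle\tfrac ih[U,o_\tau^\w]\big\rangle-\E_\kappa^\cl\big[-i\lambda U'o_\tau\big]\Big)\,d\tau.
\end{equation}
We claim that replacing $\kappa$ by $0$ in both expectations on the right changes this by $\mathcal O(\eps^2)$.

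On the quantum side, $o_\tau^\w$ is a translation by $h\lambda$ times a factor of modulus $c_\tau$. As $|U'(x)|\le x^2$, the operator $O=\frac ih[U,o_\tau^\w]$ satisfies
\[
\|O\psi\|+\|O^*\psi\|\le C\lambda\|(x^2+\sigma^2)\psi\|.
\]
For $\tau\le1$ and $0\le\kappa\le1$ we have $\E_\kappa\langle x^4\rangle_\tau\le C\sigma^4$. To see this, start the observer at $0$. Proposition~\ref{prop:observer}(i) bounds $\E_\kappa\langle(x-\hat x)^4\rangle$. Then \eqref{eq:innovation}, \eqref{eq:observer}, $\nabla V(t,0)=0$ and Gr\"onwall's inequality give $\E_\kappa|\hat z_\tau|^4\le C\sigma^4$. Also, the solutions $\phi^\kappa,\phi^0$ of \eqref{eq:sse} satisfy, in $L^2(\WW;L^2)$,
\[
\|\phi_\tau^\kappa-\phi_\tau^0\|\le\frac\kappa h\int_0^1\|U\phi_s^0\|\,ds\le\frac{C\kappa\sigma^3}h\le C\eps.
\]
Here we used $|U|\le|x|^3$ and the fact that the position law for $\kappa=0$ is centered Gaussian with variance at most $C\sigma^2$. The quantum error is thus at most $C\kappa\eps\lambda\sigma^2\le C\eps^2$.

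On the classical side, couple the two processes through the same initial data and noise. Let $m:=\sup_{\tau\le1}|X^0_\tau|$, so that $\E m^4\le C\sigma^4$. Gr\"onwall's inequality gives
\[
|X^\kappa|\le Cm,\qquad|X^\kappa-X^0|+|\Xi^\kappa-\Xi^0|\le C\kappa m^2.
\]
As $|\nabla o_\tau|\le2\lambda$, the classical error is at most $C\kappa^2(\lambda\sigma^3+\lambda^2\sigma^4)\le C\eps^2$. This proves the claim.

\noindent
4. The Weyl symbol of $\frac ih[U,o_\tau^\w]$ is
\[
-\tfrac ih\big(U(x+\tfrac12h\lambda)-U(x-\tfrac12h\lambda)\big)o_\tau=-i\big(\tfrac2h\sin(\tfrac12h\lambda)\cos x-\lambda\big)o_\tau.
\]
Hence \eqref{eq:difference} equals
\[
i\kappa\int_0^1\chi\,\big(\lambda-\tfrac2h\sin(\tfrac12h\lambda)\big)\,\E_0^\cl[\cos(X_\tau)\,o_\tau]\,d\tau+\mathcal O(\eps^2).
\]
For $\kappa=0$ we have $d(\lambda\Xi-\dot\lambda X)=\sqrt{\gamma h}\,\lambda\,dB$ on $[0,1]$. So the variables $\lambda\Xi_\tau-\dot\lambda X_\tau\pm X_\tau$ are centered Gaussian with bounded variance, and $\E_0^\cl[\cos(X_\tau)o_\tau]\ge c$. Also $\lambda-\frac2h\sin(\frac12h\lambda)\ge ch^2\lambda^3$. By \eqref{eq:sizes},
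\[
\|\PP_{t_*}-\PP_{t_*}^\cl\|\ge|\E_\kappa\mathcal T-\E_\kappa^\cl\mathcal T|\ge c\eps-C\eps^2,
\]
which is the required bound when $\eps$ is small.
\end{proof}

\end{document}
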